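\documentclass[journal,twoside]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\PP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\Pf}{P_{\text{F}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\av}{\mathbf{a}}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact Optimality of Minimal and Maximal Spreading in Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A file of unit size is encoded and placed on $n$ nodes under a total storage budget $T$.
Each node responds independently with probability $p$, and the file is recovered when the responding nodes hold at least one unit of data.
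Leong, Dimakis, and Ho proved that spreading the budget evenly is asymptotically optimal when $p>1/T$, and that uncoded replication is optimal in a range of $p$ that shrinks to zero as $n$ grows.
We obtain exact optimality, among all allocations, on both sides of $p=1/T$.
If $T$ is an integer, or any real number at least $100$, then replication is optimal for every $n$ if and only if $p\leq 1/T$.
This confirms a conjecture of Cs\'oka on weighted Bernoulli sums for these budgets.
If $p$ exceeds $1/T$ by a margin of order $\sqrt{(\ln n)/n}$, then even spreading is exactly optimal whenever $n/T$ is an integer, and it is within a constant factor of the least failure probability otherwise.
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that a file of unit size is encoded and placed on $n$ storage nodes, with $x_i\geq 0$ units on node $i$ and
\[
\sum_{i=1}^{n}x_i\leq T .
\]
A data collector later queries the nodes, each of which responds independently with probability $p=1-q$.
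With a maximum distance separable code, the file is recovered exactly when the responding nodes hold at least one unit between them.
The \emph{failure probability} of the allocation $\xx=(x_1,\ldots,x_n)$ is therefore
\[
\Pf(\xx)\triangleq\PP{\sum_{i=1}^{n}x_iY_i<1},
\]
where the $Y_i$ are independent $\text{Bernoulli}(p)$ variables.
An allocation is \emph{optimal} if it minimizes $\Pf$ among all allocations that respect the budget.
This is the first of the three models of Leong, Dimakis, and Ho~\cite{ldh}.

Two allocations stand out.
\emph{Minimal spreading} stores a full copy of the file on each of $\floor{T}$ nodes.
It needs no coding, and it fails with probability $q^{\floor{T}}$.
\emph{Maximal spreading} stores $T/n$ units on every node.
The examples in~\cite{ldh} show that an optimal allocation may be neither of these, and that its nonempty nodes may hold unequal amounts.
The question we address is when one of the two simple allocations is nevertheless exactly optimal.
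The answer depends on which side of $1/T$ the access probability lies.

\subsection{Access Probability Above $1/T$}

For fixed $p>1/T$, Theorem~1 of~\cite{ldh} states that the difference between the failure probability of maximal spreading and the optimal one tends to zero as $n$ grows.
Both probabilities are exponentially small, so this does not control their ratio or identify an optimal allocation.

\textit{\textbf{Our Contribution}}:
We prove a lower bound on the failure probability that holds once $p$ exceeds $1/T$ by a margin of order $\sqrt{(\ln n)/n}$.
Maximal spreading attains the bound when $n/T$ is an integer.
Even spreading over all nodes but one attains it when $(n-1)/T$ is an integer.
For the remaining $n$, the bound determines the optimal failure probability up to a factor that does not depend on $n$.

\textit{\textbf{Related Work}}:
Ntranos \textit{et al.}~\cite{ncd} optimized large deviation bounds for nodes with unequal access probabilities, and Daskalakis \textit{et al.}~\cite{dddms} gave an additive approximation scheme.
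For $T\geq 4$, a constant-factor estimate can also be deduced from the recent proofs of the Manickam--Mikl\'os--Singhi (MMS) conjecture~\cite{fc,ikt,wl} by conditioning on the number of responding nodes.
We know of no earlier proof of exact optimality for fixed $p>1/T$ and large $n$.
Our argument uses a classical martingale for sampling without replacement~\cite{serfling}.

\subsection{Access Probability at Most $1/T$}

Corollary~1 of~\cite{ldh} gives the optimality of minimal spreading for $p\leq 2/(n-\floor{T})^2$.
The wider range $p\leq 1/\ceil{T}$ is reached there only among \emph{symmetric} allocations, whose nonempty nodes hold equal amounts.

\textit{\textbf{Our Contribution}}:
We prove that minimal spreading is optimal among all allocations, for every $n$ and every $p\leq 1/T$, when $T$ is an integer or $T\geq 100$.
The range of $p$ cannot be enlarged.
For the other budgets we prove optimality up to a factor $1-p(T-\floor{T})$ in the failure probability.

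\textit{\textbf{Related Work}}:
Cs\'oka~\cite{csoka} conjectured that, for $t\geq p$, the probability that a convex combination of independent $\text{Bernoulli}(p)$ variables reaches $t$ is maximized by an average.
With $t=1/T$ this is the present problem, with the number of nodes left free.
Fokkink \textit{et al.}~\cite{fmp} proved the conjecture in several regions, including $p\leq\frac12\leq t$, so the smallest cases of our integer result are contained in their work.
They also gave conditional evidence that minimal spreading, which they call bold play, is optimal for $p\leq 1/\ceil{T}$.
Our results confirm Cs\'oka's conjecture, for finite combinations, whenever $1/t$ is an integer or $t\leq\frac{1}{100}$.

For general real $T$, the best earlier ranges known to us come from the Erd\H{o}s matching conjecture, since there cannot be $\floor{T}+1$ disjoint sets of nodes that each recover the file.
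On passing to product measures, the theorem of Frankl~\cite{frankl} gives $p\leq 1/(2\floor{T}+1)$, and that of Frankl and Kupavskii~\cite{fk} gives $p\leq 3/(5\floor{T})$ for large $T$.
Even the full matching conjecture would give only $p\leq 1/(\floor{T}+1)$.

Feige's conjecture was recently proved~\cite{fu,nw}, and Ling~\cite{ling} then proved the stronger conjecture of Samuels.
These inequalities use only the means of the summands.
At $p=1/T$, Samuels' bound degenerates to zero, while Feige's bound, applied after conditioning on the fullest node, gives $q/\ee<q^{\floor{T}}$.
Our result for integer budgets is a short adaptation of Ling's deletion argument, in the form given by Han and Nie~\cite{hn}.
Wen and Lv~\cite{wl} adapted the same argument to show that a nonconstant Bernoulli sum with real weights exceeds its mean with probability at least $pq$.
Deletion does not account for the rounding from $T$ to $\floor{T}$, and most of our work goes into that step.

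\subsection{Other Related Work}

In the second model of~\cite{ldh}, the collector reaches a random set of nodes of fixed size.
Alon \textit{et al.}~\cite{afhrrs} identified this model with a fractional matching problem.
It has since been solved asymptotically for sets of bounded size by Chi \textit{et al.}~\cite{csw}, and exactly in certain ranges by Wen and Lv~\cite{wl}.
We do not treat it here, but we use ideas from this literature.
Splitting according to the $\floor{T}+1$ fullest nodes follows Frankl~\cite{frankl}, and a similar split on the largest weight appears in~\cite{ahs}.
Exchange inequalities for the positive part of a sum, and spectral bounds on disjoint pairs of sets, are central to the MMS proofs in~\cite{ikt,wl}.

Sections~\ref{sec:max} and~\ref{sec:min} state the results for the two regimes, and the appendix contains all proofs.
Table~\ref{tbl:notation} lists the recurring symbols.

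\begin{table}
\caption{Notation}
\label{tbl:notation}
\centering\small
\begin{tabular}{cl}
\toprule
Symbol & Meaning\\
\midrule
$n$ & number of nodes, $n\geq 2$\\
$T$ & budget, $1\leq T\leq n$\\
$k$, $m$ & $\floor{T}$ and $\floor{n/T}$\\
$p$, $q$ & access probability $p\in(0,1)$, and $1-p$\\
$Y_i$ & indicator that node $i$ responds\\
$B$ & binomial variable with parameters $n$ and $p$\\
$\Pf(\xx)$ & failure probability of the allocation $\xx$\\
$z_+$ & $\max(z,0)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Optimality of Maximal Spreading}
\label{sec:max}

Take an allocation that uses the whole budget $T>1$.
Read the nodes in a uniformly random order, and let $R$ be the number that must be read to collect one unit of data.
The responding nodes are distributed as the first $B$ nodes in this order, with $B$ independent of the order.
Hence
\begin{equation}
\Pf(\xx)=\PP{B<R}. \label{eq:order}
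\end{equation}
The budget constrains the distribution of $R$ as follows.

\begin{lemma}
\label{lem:martingale}
Let $w(r)=\frac{T-1}{n-r}$ for $1\leq r<n$, and let $w(n)=T$.
Then $\EE{w(R)}\geq T/n$.
\end{lemma}

Bounding $\PP{B<r}$ from below by an affine function of $w(r)$ gives our first theorem.

\begin{theorem}
\label{thm:max}
Suppose that $T>1$ and
\begin{equation}
n^2\,\PP{B=m}\leq\PP{m\leq B\leq n-2}. \label{eq:maxcond}
\end{equation}
Then every allocation satisfies
\begin{equation}
\Pf(\xx)\geq\PP{B<m}+\frac{(n-mT)(n-m-1)}{n(T-1)}\,\PP{B=m}. \label{eq:maxbound}
\end{equation}
In particular:
\begin{enumerate}
\item if $n=mT$, then maximal spreading is optimal;
\item if $n=mT+1$, then it is optimal to store $1/m$ on each of $n-1$ nodes;
\item for any $n$, the failure probability of maximal spreading is at most $1+2pT/q$ times the optimal one.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:maxcond} holds outside a short interval above $1/T$.

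\begin{corollary}
\label{cor:max}
Let $\epsilon_n=\sqrt{3\ln n/(2n)}$.
If $\frac1T+2\epsilon_n+\frac1n\leq 1$ and $p\geq\frac1T+\epsilon_n$, then the conclusions of Theorem~\ref{thm:max} hold.
In particular, they hold for fixed $p>1/T$ and all sufficiently large $n$.
\end{corollary}

For $T=2$, this gives an optimal allocation for every large $n$ and every $p\geq\frac12+\epsilon_n$.

\section{Optimality of Minimal Spreading (Uncoded Replication)}
\label{sec:min}

Minimal spreading is optimal precisely when every allocation satisfies $\Pf(\xx)\geq q^k$.
We first prove a bound that is exact for integer budgets, and then remove its dependence on the fractional part of $T$.

\subsection{Integer Budgets}

The next lemma is the deletion argument of~\cite{ling,hn}, specialized to Bernoulli variables with a common parameter.
The point added here is that no node contributes a factor smaller than $q$, however much it stores.

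\begin{lemma}
\label{lem:delete}
For $x_1,\ldots,x_n\geq 0$, let $W=1-\sum_i x_iY_i$, $\delta=\EE{W}$, and $\lambda=\EE{W\mid W>0}$.
There are $\xi_1,\ldots,\xi_n\in[0,1]$ with
\[
\PP{W>0}=\prod_{i=1}^{n}(1-p\xi_i)
\quad\text{and}\quad
p\sum_{i=1}^{n}\xi_i\leq\frac{\lambda-\delta}{\lambda}.
\]
\end{lemma}

\begin{theorem}
\label{thm:integer}
If $p\leq 1/T$, then every allocation satisfies
\[
\Pf(\xx)\geq q^k\bigl(1-p(T-k)\bigr).
\]
Minimal spreading is therefore optimal if, in addition, $T$ is an integer.
\end{theorem}

\subsection{Moment Bounds for Weighted Sums}

For a nonempty list $\av=(a_1,\ldots,a_n)$ of positive weights, and for $\delta\in\mathbb{R}$ and $L>0$, define
\begin{align*}
X_{\av}&\triangleq\sum_i a_i(Y_i-p),
&\mu_{\av}(L)&\triangleq p\sum_i a_i\min\left(\frac{a_i}{L},1\right),\\
h_{\av}(\delta)&\triangleq\PP{X_{\av}<\delta},
&\rho_{\av}(L)&\triangleq p\sum_i\min\left(\frac{a_i}{L},1\right)^2 .
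\end{align*}
We drop the subscript when the list is clear.
Note that $\rho(L)\leq\mu(L)/L$.
The function $\mu$ is positive, continuous, and nonincreasing, so $\mu(L)=L$ has a unique positive solution.
We call this solution the \emph{scale} $\ell_{\av}$ of the list.
Multiplying all weights by a positive constant multiplies the scale by that constant.

The first part of the next lemma is an exchange inequality of the kind used in~\cite{ikt,wl}.
The second rests on the classical comparison of a bounded variable with a two-point variable of the same variance (see~\cite{hoeffding,bentkus}).

\begin{lemma}
\label{lem:moment}
Let $\delta\in\mathbb{R}$.
\begin{enumerate}
\item If $L>0$ and $L\geq\delta_++\mu(L)$, then
\[
\EE{(\delta-X)_+^2}\leq L^2h(\delta).
\]
\item For $\beta>0$, put $t=\delta+\mu(\beta)$, $u_i=\min(a_i/\beta,1)^2$, and $\hat a_i=\max(a_i,\beta)$. Then
\[
\EE{(\delta-X)_+^2}\geq\ee^{-\rho(\beta)/q}\Bigl(t_+^2+p\sum_i u_i(t-\hat a_i)_+^2\Bigr).
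\]
\end{enumerate}
\end{lemma}

Together the two parts control the distribution of $X$ near its mean.

\begin{lemma}
\label{lem:tails}
For any list with scale $\ell$, we have $\EE{X_+}\leq\ell$ and
\begin{align}
h(\delta)&\geq\ee^{-1/q}\,(1+\delta/\ell)_+^2 &&\text{for }\delta\leq 0, \label{eq:left}\\
h(\delta)&\geq\exp\left(-\frac{1}{q(1+\delta/\ell)}\right) &&\text{for }\delta\geq 0. \label{eq:right}
\end{align}
Moreover, if $y\in(0,1)$ and $p\sum_i a_i^2\leq y/(1-y)^2$, then
\begin{equation}
h(1)\geq\ee^{-y/q}. \label{eq:var}
\end{equation}
\end{lemma}

\subsection{Large Real Budgets}

In the three lemmas below we assume that
\[
T\geq 100,\quad p=\frac1T,\quad n\geq k+1,\quad a_1\geq\cdots\geq a_n>0,
\]
and our aim is to show that $h_{\av}(0)\geq q^k$.
This inequality is unaffected by rescaling the weights.
The first lemma handles lists in which much of the weight lies well below the scale.

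\begin{lemma}
\label{lem:dispersed}
If $\ell_{\av}=1$ and $\mu_{\av}(\frac58)\geq\frac98$, then $h_{\av}(0)>0.37>q^k$.
\end{lemma}

In every other list, the $k+1$ largest weights dominate.

\begin{lemma}
\label{lem:dominate}
If $\ell_{\av}=1$ and $\mu_{\av}(\frac58)<\frac98$, then
\begin{equation}
p\sum_{i>k+1}a_i^2\leq\frac{1377}{4096}\Bigl(p\sum_{i\leq k+1}a_i\Bigr)^2. \label{eq:dominate}
\end{equation}
\end{lemma}

Such lists can be arbitrarily close to extremal, so we compare them with replication directly.
The small weights sometimes rescue the file when none of the large ones responds.
We show that this gain is outweighed by the failures in which exactly one large weight responds.

\begin{lemma}
\label{lem:compare}
If \eqref{eq:dominate} holds, then $h_{\av}(0)\geq q^k$.
\end{lemma}

These lemmas give our main result.

\begin{theorem}
\label{thm:real}
If $T\geq 100$ and $p\leq 1/T$, then minimal spreading is optimal for every $n\geq T$.
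\end{theorem}

Combining it with Theorem~\ref{thm:integer} locates the threshold exactly.

\begin{corollary}
\label{cor:threshold}
Let $T$ be a positive integer or a real number at least $100$.
Minimal spreading is optimal for every $n\geq T$ if and only if $p\leq 1/T$.
\end{corollary}

Some restriction on $T$ is necessary.
For $T=\frac72$ and $p=\frac27$, seven nodes that each store $\frac12$ fail with probability $\frac{19}{7}(\frac57)^6<0.361$, whereas three full copies fail with probability $(\frac57)^3>0.364$.
This exception is among those found numerically in~\cite{ldh}.

\section{Conclusion and Future Work}

For integer budgets and for all large budgets, $p=1/T$ is the exact point beyond which coding helps, given enough nodes.
Shortly above this point, even spreading is optimal whenever $n/T$ is an integer.

Three cases remain open.
The first is that of noninteger budgets below $100$, for which we prove only the approximate bound of Theorem~\ref{thm:integer}.
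The computations for symmetric allocations in~\cite{ldh} suggest that Theorem~\ref{thm:real} holds for all $T\geq 4$, but our estimates do not reach that far.
The second is the interval of width $O(\sqrt{(\ln n)/n})$ above $1/T$.
The third is the exact optimum for $p>1/T$ when $n-mT\notin\{0,1\}$.

\appendix[Proofs of Theorems]

\begin{IEEEproof}[Proof of Lemma~\ref{lem:martingale}]
Let $S_r$ be the amount of data on the first $r$ nodes read.
For $0\leq r\leq n-1$, the average amount on the unread nodes is $M_r=(T-S_r)/(n-r)$, and this sequence is a martingale with $M_0=T/n$.
Stop it at $\min(R,n-1)$.
If $R<n$, the stopped value is at most $w(R)$ because $S_R\geq 1$.
If $R=n$, it is at most $T=w(n)$.
Optional stopping gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:max}]
Adding data cannot increase $\Pf$, so we may assume that the whole budget is used.
Put $f(r)=\PP{B<r}$, so that $\Pf(\xx)=\EE{f(R)}$ by~\eqref{eq:order}.
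We have $m\geq 1$, and \eqref{eq:maxcond} forces $m<n-2$.
For $1\leq r\leq n-2$, define
\begin{align*}
s_r&\triangleq\frac{f(r+1)-f(r)}{w(r+1)-w(r)}
=\frac{(n-r)(n-r-1)}{T-1}\,\PP{B=r}\\
&=\frac{n(n-1)q^2}{T-1}\binom{n-2}{r}p^rq^{n-2-r}.
\end{align*}
This sequence is positive and unimodal.
We claim that
\[
D(r)\triangleq f(r)-f(m)-s_m\bigl(w(r)-w(m)\bigr)\geq 0
\]
for $1\leq r\leq n$.

Since $m+1>n/T$, we have $n-m-1<n(T-1)/T$.
Hence
\[
Ts_m\leq n^2\,\PP{B=m}\leq f(n-1)-f(m)
\]
by~\eqref{eq:maxcond}.
As $0<w\leq T$, it follows that $D(n-1)>0$ and $D(n)>0$.
Now $D(m)=0$, and $D(r+1)-D(r)$ has the sign of $s_r-s_m$ for $r\leq n-2$.
So $s_r>s_m$ for some $r>m$.
By unimodality, $s_r\leq s_m$ for all $r\leq m$, which gives $D\geq 0$ on $[1,m]$.
On $[m,n-1]$, unimodality shows that $D$ is first nondecreasing and then nonincreasing.
It is nonnegative at both ends, and the claim follows.

Taking the expectation of $D(R)$ and using Lemma~\ref{lem:martingale}, we get
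\[
\Pf(\xx)\geq f(m)+s_m\left(\frac Tn-w(m)\right)
=f(m)+\frac{s_m(n-mT)}{n(n-m)},
\]
which is~\eqref{eq:maxbound}.

If $n=mT$, the bound equals $\PP{B<m}$, the failure probability of maximal spreading.
If $n=mT+1$, then $n-m-1=m(T-1)$, and the bound equals $\PP{B<m}+\frac mn\PP{B=m}$.
The allocation in part~2 fails exactly when $B<m$, or when $B=m$ and the empty node responds, so it attains the bound.
For any $n$, maximal spreading fails with probability at most $\PP{B\leq m}$, and
\[
\frac{\PP{B\leq m}}{\PP{B<m}}\leq 1+\frac{\PP{B=m}}{\PP{B=m-1}}
\leq 1+\frac{np}{mq}\leq 1+\frac{2pT}{q}.
\]
This proves part~3.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:max}]
The ratio of $\PP{m\leq B\leq n-2}$ to $\PP{B=m}$ is a polynomial in $p/q$ with nonnegative coefficients.
It therefore suffices to check~\eqref{eq:maxcond} at $p=\frac1T+\epsilon_n$.
There $m\leq np-n\epsilon_n$ and $n-1\geq np+n\epsilon_n$.
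By Hoeffding's inequality~\cite{hoeffding}, each of $\PP{B\leq m}$ and $\PP{B\geq n-1}$ is at most $\exp(-2n\epsilon_n^2)=n^{-3}$.
The left side of~\eqref{eq:maxcond} is thus at most $1/n$, and the right side is at least $1-2n^{-3}\geq 1/n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:delete}]
We use induction on the number of nodes.
With no nodes, $W=\lambda=\delta=1$ and the claim holds.

For the inductive step, let $\lambda_j=\EE{W\mid W>0,\,Y_j=0}$.
The conditioning event has positive probability, since it occurs when no node responds.
As $\sum_j x_j(1-Y_j)$ differs from $W$ by a constant,
\[
\sum_j x_j\,\PP{Y_j=0\mid W>0}(\lambda_j-\lambda)=\operatorname{Var}(W\mid W>0).
\]
The right side is nonnegative, so $\lambda_j\geq\lambda$ for some $j$ (if all $x_j$ vanish, any $j$ will do).

Delete this node, and let $W'=W+x_jY_j$, which is independent of $Y_j$.
Its parameters are $\lambda'=\lambda_j$ and $\delta'=\delta+px_j$.
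Write $F=\PP{W>0}$, $F'=\PP{W'>0}$, and $\xi_j=\PP{W'\leq x_j\mid W'>0}$.
Then $F=(1-p\xi_j)F'$ and
\[
\lambda'F'-\lambda F=\EE{W'_+-W_+}\leq px_jF'.
\]
Dividing by $F'$ and rearranging gives
\[
p\xi_j\leq\frac{(\lambda-\delta)-(\lambda'-\delta')}{\lambda}.
\]
By induction, $F'=\prod_{i\neq j}(1-p\xi_i)$ with
\[
0\leq p\sum_{i\neq j}\xi_i\leq\frac{\lambda'-\delta'}{\lambda'}\leq\frac{\lambda'-\delta'}{\lambda}.
\]
Adding the last two displays completes the step.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:integer}]
In Lemma~\ref{lem:delete} we have $\delta\geq 1-pT\geq 0$ and $0<\lambda\leq 1$.
Hence $1-\delta/\lambda\leq pT$, and so $\sum_i\xi_i\leq T$.
The product $\prod_i(1-p\xi_i)$ does not increase when one of the $\xi_i$ is increased, or when two of them are moved apart with their sum fixed.
It is therefore at least its value at $(1,\ldots,1,T-k,0,\ldots,0)$, where there are $k$ ones.
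\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:moment}]
\textit{Part 1}:
Let $W=\delta-X$ and $F=h(\delta)=\PP{W>0}$.
We may assume that $F>0$.
Put $\lambda=\EE{W\mid W>0}$ and $\nu=\EE{W^2\mid W>0}^{1/2}$, so that $\lambda\leq\nu$.
Conditioning on all variables except $Y_i$, and then using Jensen's inequality, we obtain
\begin{align*}
\EE{(p-Y_i)W_+}&=p\,\EE{(1-Y_i)\min(W_+,a_i)}\\
&\leq pF\min(\lambda,a_i)\leq pF\min(\nu,a_i).
\end{align*}
Multiplying by $a_i$ and summing gives $\nu^2-\delta\lambda\leq\nu\mu(\nu)$.
Hence $\nu\leq\delta_++\mu(\nu)$.
If $\nu>L$, this would give $\nu\leq\delta_++\mu(L)\leq L$, a contradiction.
So $\EE{W_+^2}=\nu^2F\leq L^2F$.

\textit{Part 2}:
Let $\omega=p/q$.
Take independent variables $Z_i$ such that $Z_i=pu_i\hat a_i$ with probability $1/(1+\omega u_i)$, and $Z_i=-q\hat a_i$ otherwise.
If $a_i\geq\beta$, then $Z_i$ is distributed as $a_i(p-Y_i)$.
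If $a_i<\beta$, then $Z_i$ takes the values $z_i=pa_i^2/\beta$ and $-q\beta$, and it has the same mean $0$ and variance $pqa_i^2$ as $a_i(p-Y_i)$.

In the second case, fix $c\in\mathbb{R}$ and let $\varphi(z)=(c+z)_+^2$.
Let $Q$ be the polynomial of degree at most two that agrees with $\varphi$ at $-q\beta$ and is tangent to it at $z_i$.
The difference $\varphi(z)-Q(z)$ is $(z+q\beta)(z-z_i)^2$ times a third divided difference of $\varphi$, and that divided difference is nonnegative because $\varphi'$ is convex.
Thus $\varphi\geq Q$ on $[-q\beta,\infty)$, which contains both values of $a_i(p-Y_i)$.
Consequently
\[
\EE{\varphi(a_i(p-Y_i))}\geq\EE{Q(Z_i)}=\EE{\varphi(Z_i)}.
\]
Replacing the summands one at a time gives
\[
\EE{(\delta-X)_+^2}\geq\EE{\bigl(\delta+\textstyle\sum_i Z_i\bigr)_+^2}.
\]

The upper values of the $Z_i$ add up to $\mu(\beta)$, and the two values of $Z_i$ differ by at most $\hat a_i$.
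Keeping only the outcomes in which at most one $Z_i$ takes its lower value, we bound the right side from below by
\[
\prod_i\frac{1}{1+\omega u_i}\cdot\Bigl(t_+^2+\omega\sum_i u_i(t-\hat a_i)_+^2\Bigr).
\]
Finally, $\omega\geq p$ and $\prod_i(1+\omega u_i)\leq\ee^{\rho(\beta)/q}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tails}]
Part~1 of Lemma~\ref{lem:moment} with $\delta=0$ and $L=\ell$ gives $\EE{(-X)_+^2}\leq\ell^2$.
Since $X$ has mean zero, $\EE{X_+}=\EE{(-X)_+}\leq\ell$.

For $\delta\leq 0$, apply both parts of Lemma~\ref{lem:moment} with $L=\beta=\ell$, keeping only the term $t_+^2$.
As $\rho(\ell)\leq\mu(\ell)/\ell=1$, this gives~\eqref{eq:left}.

For $\delta\geq 0$, let $L$ be the positive solution of $L=\delta+\mu(L)$, and put $y'=\mu(L)/L$.
Both parts with $\beta=L$ give
\[
h(\delta)\geq\ee^{-\rho(L)/q}\geq\ee^{-y'/q}.
\]
Since $L\geq\mu(L)$, we have $L\geq\ell$ and $\mu(L)\leq\ell$.
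So $y'\leq\ell/(\delta+\ell)$, which gives~\eqref{eq:right}.
When $\delta=1$, we have $1-y'=1/L$, and therefore
\[
\frac{y'}{(1-y')^2}=L\mu(L)\leq p\sum_i a_i^2\leq\frac{y}{(1-y)^2}.
\]
Thus $y'\leq y$, which gives~\eqref{eq:var}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dispersed}]
We first record some consequences of $\ell=1$ that hold for every $\beta\in(0,1]$.
In the notation of Lemma~\ref{lem:moment},
\begin{equation}
\begin{gathered}
p\sum_i u_i=\rho(\beta),\qquad p\sum_i u_i\hat a_i=\mu(\beta),\\
p\sum_i u_i\hat a_i\min(\hat a_i,1)=\mu(1)=1.
\end{gathered}
\label{eq:sums}
\end{equation}
For $a\geq\beta$ we have $(1+\beta)a\geq a\min(a,1)+\beta$.
Indeed, this is $(a-\beta)(1-a)\geq 0$ when $a\leq 1$, and $\beta a\geq\beta$ otherwise.
Summing with the help of~\eqref{eq:sums} gives
\begin{equation}
(1+\beta)\,\mu(\beta)\geq 1+\beta\rho(\beta). \label{eq:murho}
\end{equation}

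By hypothesis and continuity, there is a $\beta\in[\frac58,1)$ with $\mu(\beta)=\frac98$.
Write $t=\frac98$ and $\rho=\rho(\beta)$.
Then \eqref{eq:murho} gives
\[
\rho\leq 1+\frac{1+\beta}{8\beta}\leq 1.325.
\]
For all $a>0$,
\[
(t-a)_+^2\geq t^2-2ta+a\min(a,1).
\]
This is an equality for $a\leq 1$.
For $a\geq 1$, the tangent to the left side at $a=1$ is $t^2-2ta+2a-1$, which is at least the right side.
Hence $p\sum_i u_i(t-\hat a_i)_+^2\geq(\rho-2)t^2+1$ by~\eqref{eq:sums}, and the sum is also nonnegative.
Lemma~\ref{lem:moment} with $\delta=0$ and $L=1$, together with $q\geq 0.99$, now gives
\[
h(0)\geq\ee^{-\rho/0.99}\max\bigl\{t^2,\;1+(\rho-1)t^2\bigr\}.
\]
The logarithm of the maximum has slope at most $1$ as a function of $\rho$, so the right side decreases in $\rho$.
Therefore
\[
h(0)\geq\ee^{-1.325/0.99}\left(1+0.325\cdot\tfrac{81}{64}\right)>0.3701.
\]
On the other hand, $(1-\frac1T)^{T-1}$ decreases in $T$, so $q^k\leq q^{T-1}\leq 0.99^{99}<0.3698$.
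\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dominate}]
Let $\alpha=a_{k+1}$ and $y=p\sum_{i>k+1}a_i^2$.
Since $p(k+1)>1=\mu(1)$, we have $\alpha<1$, and so
\begin{equation}
1-y=p\sum_{i\leq k+1}a_i\min(a_i,1). \label{eq:share}
\end{equation}
We show that $y\leq\frac{17}{81}$.

\textit{Case 1}:
Suppose that $\alpha\leq\frac58$.
Every weight contributes a nonnegative amount to $\mu(\frac58)-\mu(1)<\frac18$, and those with $i>k+1$ contribute $\frac35y$.
Hence $y<\frac{5}{24}<\frac{17}{81}$.

\textit{Case 2}:
Suppose that $\frac58<\alpha<\frac89$.
Then $\mu(\alpha)<\frac98$ and $\rho(\alpha)=p(k+1)+y/\alpha^2\geq 1+y/\alpha^2$.
Inequality~\eqref{eq:murho} with $\beta=\alpha$ gives $y<\alpha(1+\alpha)/8<\frac{17}{81}$.

\textit{Case 3}:
Suppose that $\alpha\geq\frac89$.
Then \eqref{eq:share} gives $1-y\geq\alpha^2\geq\frac{64}{81}$.

In every case, \eqref{eq:share} now gives $p\sum_{i\leq k+1}a_i\geq 1-y\geq\frac{64}{81}$.
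Since $\frac{17}{81}\big/(\frac{64}{81})^2=\frac{1377}{4096}$, the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:compare}]
Rescale so that $p\sum_{i\leq k+1}a_i=1$.
In this proof, $X$, $h$, and $\ell$ refer to the list $(a_i)_{i>k+1}$.
Put
\begin{gather*}
\alpha=a_{k+1},\qquad b=1-\alpha,\qquad b_i=1-a_i,\\
U=\PP{X\geq 1},\quad V=\PP{X\geq b},\quad\sigma^2=p\sum_{i>k+1}a_i^2.
\end{gather*}
The first $k+1$ weights add up to $T<k+1$.
Hence
\begin{equation}
0<b<1,\quad b_1\leq\cdots\leq b_k\leq b,\quad\sum_{i\leq k}b_i>-b. \label{eq:bs}
\end{equation}
The event $X_{\av}<0$ is the event $\sum_{i\leq k+1}a_iY_i+X<1$.
Counting the outcomes in which at most one of the first $k+1$ nodes responds, we get
\[
h_{\av}(0)\geq q^{k+1}(1-U)+pq^k\Bigl(1-V+\sum_{i\leq k}h(b_i)\Bigr).
\]
Since $q/p=T-1$, it suffices to prove that
\begin{equation}
\sum_{i\leq k}h(b_i)\geq V+(T-1)U. \label{eq:goal}
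\end{equation}
If $n=k+1$, then $X=0$ and $U=V=0$, so there is nothing to prove.
Otherwise let $r=\ell/b$.
We use $k\geq 100$ and $T-1<k$ throughout.

\textit{Case 1}:
Suppose that $r\leq 2/k$.
We show that the term $i=k$ alone gives~\eqref{eq:goal}.
Let $g=h(-b/k)$, so that $h(b_k)\geq g$ by~\eqref{eq:bs}.

Markov's inequality and Lemma~\ref{lem:tails} give $V\leq r$.
To bound $U$, we use the stopping argument of Hoffmann-J{\o}rgensen~\cite{hj}.
The partial sums of $X$ form a martingale with increments at most $\alpha$.
If $X\geq 1=\alpha+b$, then they reach $b/2$ at some first time, and the terms after that time add up to more than $b/2$.
By Doob's inequality, the first event has probability at most $2\EE{X_+}/b\leq 2r$.
Given the past, so does the second, because omitting independent centered terms cannot increase the expected positive part.
Thus $U\leq 4r^2$, and
\begin{equation}
V+(T-1)U\leq\frac{18}{k}\leq 0.18. \label{eq:small}
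\end{equation}

Next, let $\omega=p/q=1/(T-1)$.
Given $Y$, set $Y'_i=0$ if $Y_i=1$, and let the other $Y'_i$ be independent $\text{Bernoulli}(\omega)$ variables.
Then $Y'$ has the same distribution as $Y$.
Let $X'$ be the sum $X$ evaluated at $Y'$.
A direct calculation gives $\EE{X'\mid Y}=-\omega X$, which is strictly less than $-b/k$ when $X\geq b$.
Given $Y$, the variable $X'-\EE{X'\mid Y}$ is either zero or a centered sum with positive weights and parameter $\omega$.
In the latter case it is negative with probability at least $\ee^{-1/(1-\omega)}>0.36$, by~\eqref{eq:left} with $\omega$ in place of $p$.
In both cases $X'<-b/k$ has conditional probability at least $0.36$ whenever $X\geq b$.
Therefore
\[
\PP{X\geq b,\;X'<-b/k}\geq 0.36\,V.
\]

The pairs $(Y_i,Y'_i)$ are independent, and each has correlation $-\omega$.
Expand functions of $Y$ in the orthonormal basis $\chi_A=\prod_{i\in A}(Y_i-p)/\sqrt{pq}$.
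The expectation of $\chi_A(Y)\chi_{A'}(Y')$ is $(-\omega)^{|A|}$ if $A=A'$, and zero otherwise.
By the Cauchy--Schwarz inequality, any function of $Y$ and any function of $Y'$ have covariance at most $\omega$ times the product of their standard deviations.
Applied to the two indicators above, this gives
\begin{equation}
0.36\,V\leq Vg+\omega\sqrt{Vg}. \label{eq:spectral}
\end{equation}

Suppose that $g<V+(T-1)U$.
Then $g<0.18$ by~\eqref{eq:small}.
Also $g<TV$ because $U\leq V$, and in particular $V>0$.
Dividing~\eqref{eq:spectral} by $V$ yields
\[
0.18<\frac{\sqrt T}{T-1}\leq\frac{10}{99},
\]
a contradiction.
This proves~\eqref{eq:goal} in Case~1.

\textit{Case 2}:
Suppose that $r>2/k$.
Let $s=r/(1+2.1r)$.
We claim that
\begin{equation}
h(\delta)\geq s\,(1+\delta/\ell)-0.7s^2\qquad\text{for all }\delta\leq b. \label{eq:line}
\end{equation}
Write $z=1+\delta/\ell$, and note that $1/q<1.02$ and $\ee^{-1.02}>0.36$.
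For $z\leq 1$, inequality~\eqref{eq:left} gives
\[
h(\delta)\geq 0.36z_+^2\geq sz-0.7s^2.
\]
For $1\leq z\leq 1+1/r$, inequality~\eqref{eq:right} gives $h(\delta)\geq\ee^{-1.02/z}$.
This function is concave for $z\geq 1$ and lies above the line $sz-0.7s^2$ at $z=1$, so it remains to compare the two at $z=1+1/r$.
Put $v=1/s=z+1.1\geq 2.1$.
From $\ee^{-u}\geq(2-u)/(2+u)$ for $u\geq 0$, we get
\[
\ee^{-1.02/z}\geq 1-\frac{1.02}{v-0.59}\geq 1-\frac{1.1}{v}-\frac{0.7}{v^2}=sz-0.7s^2.
\]
The second inequality is equivalent to $0.08v^2+0.051v\geq 0.413$, which holds for $v\geq 2.1$.
This proves~\eqref{eq:line}.

Define
\[
\psi(r)\triangleq s-0.7s^2=\frac{r(1+1.4r)}{(1+2.1r)^2}.
\]
The function $\psi(r)$ is increasing and $\psi(r)/r$ is decreasing.
Summing~\eqref{eq:line} over $b_1,\ldots,b_k$ and using~\eqref{eq:bs} gives
\[
\sum_{i\leq k}h(b_i)\geq k\psi(r)-\frac sr=k\psi(r)-1+2.1s.
\]
Taking $\delta=b$ in~\eqref{eq:line} gives $V\leq 1.1s+0.7s^2\leq 2.1s$.
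Thus \eqref{eq:goal} will follow from
\begin{equation}
U\leq\psi(r)-\frac1k. \label{eq:last}
\end{equation}

The weights in $X$ are at most $\alpha$, so each satisfies $a_i^2\leq a_i\min(a_i,\ell)\max(1,\alpha/\ell)$.
Summing, and using $\mu(\ell)=\ell=rb$ for this list and $b\alpha\leq\frac14$, we obtain
\[
\sigma^2\leq\max(\ell^2,\ell\alpha)\leq\max(r^2,r/4).
\]
We also have $\sigma^2\leq\frac{1377}{4096}$ by~\eqref{eq:dominate}.

For $r\leq\frac14$, Chebyshev's inequality gives $U\leq\sigma^2\leq r/4$.
If $2/k<r\leq 0.1$, then $\psi(r)\geq 0.77r\geq r/4+1/k$.
If $0.1\leq r\leq 0.25$, then $\psi(r)-1/k\geq\psi(0.1)-0.01>0.067>r/4$.

For $r\geq\frac14$, use Table~\ref{tbl:check}.
In each row, the stated bound on $\sigma^2$ is at most $y/(1-y)^2$, so \eqref{eq:var} gives $U\leq 1-\ee^{-y/0.99}$.
The last column comes from evaluating $\psi$ at the left endpoint of the interval.
In each row it exceeds the bound on $U$.
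This establishes~\eqref{eq:last} and completes the proof.
\end{IEEEproof}

\begin{table}
\caption{Verification of \eqref{eq:last} for $r\geq\frac14$}
\label{tbl:check}
\centering\small
\begin{tabular}{lcccc}
\toprule
Range of $r$ & $\sigma^2\leq$ & $y$ & $U\leq$ & $\psi(r)-0.01\geq$\\
\midrule
$[0.25,\,0.4]$ & $0.16$ & $0.124$ & $0.118$ & $0.135$\\
$[0.4,\,0.5]$ & $0.25$ & $0.172$ & $0.160$ & $0.174$\\
$[0.5,\,\infty)$ & $\frac{1377}{4096}$ & $\frac{17}{81}$ & $0.1911$ & $0.1922$\\
\bottomrule
\end{tabular}
\end{table}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:real}]
First let $p=1/T$.
If at most $k$ nodes are nonempty, then none of them responds with probability at least $q^k$.
Otherwise, let $\av$ list the positive $x_i$ in decreasing order.
Since $p\sum_i x_i\leq 1$, we have $\Pf(\xx)\geq h_{\av}(0)$.
Rescale $\av$ so that $\ell_{\av}=1$.
Either Lemma~\ref{lem:dispersed} applies, or Lemmas~\ref{lem:dominate} and~\ref{lem:compare} do.
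In both cases $\Pf(\xx)\geq q^k$.

For smaller $p$, we use the following standard inequality~\cite[Ch.~2]{grimmett}.
If $H(z)$ is the probability of an increasing event in finitely many independent $\text{Bernoulli}(z)$ variables, then $H(z^\gamma)\leq H(z)^\gamma$ for all $\gamma\geq 1$.
For a fixed allocation, failure is an increasing event in the variables $1-Y_i$, which have parameter $q$.
Choose $\gamma\geq 1$ with $q^\gamma=1-1/T$.
The first paragraph gives $H(q^\gamma)\geq q^{\gamma k}$, and hence $\Pf(\xx)=H(q)\geq q^k$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:threshold}]
Theorems~\ref{thm:integer} and~\ref{thm:real} cover $p\leq 1/T$.
If $p>1/T$, the failure probability $\PP{B<n/T}$ of maximal spreading tends to zero by the law of large numbers.
It is therefore smaller than $q^k$ for large $n$.
\end{IEEEproof}

\end{document}
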